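\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Extension property of Cantor-type sets]{Extension property of weakly equilibrium Cantor-type sets. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact set $K\subset\R$ has the extension property if the Whitney jets on $K$ can be extended to $C^\infty(\R)$ by a continuous linear operator. A.~Goncharov and Z.~Ural determined which of the weakly equilibrium Cantor-type sets $K(\gamma)$ have this property. We give a short elementary proof of their theorem. The extension operator is a single telescoping series of piecewise Lagrange polynomials, and its continuity follows from one uniform estimate of the interpolation error. The structure theory of Fr\'echet spaces is not used.
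\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{W} proved that jets of a fixed finite order on a compact set $K\subset\R^d$ always admit a continuous linear extension operator. For the space $\E(K)$ of jets of infinite order this may fail. If a continuous linear extension operator $W:\E(K)\longrightarrow C^\infty(\R^d)$ exists, then $K$ is said to have the {\it extension property} ($EP$). Mityagin \cite{M} asked for a geometric description of such sets.

Goncharov and Ural \cite[Theorem 5.3]{GU} answered this question for the Cantor-type sets $K(\gamma)$ of \cite{G14}. Their criterion is the source of the examples in \cite{GU} which show that $EP$ is not determined by Hausdorff measures, by densities of Hausdorff contents, or by the growth of Markov's factors.

Here we prove this criterion in a simpler way. Three observations shorten the argument. First, we interpolate only at complete sets of nodes, one node in each interval of a given level. Then all distances are governed by one sequence of numbers, and the error is estimated at once by the remainder formula. Second, we need this estimate only in the uniform norm, since Markov's inequality on an interval takes care of the derivatives. Third, a suitable power of the node polynomial can be tested directly against any given extension operator, which yields the necessity.

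Section 2 reviews the earlier methods and indicates what we borrow from them. Section 3 describes the sets $K(\gamma)$ and the nodes. The operator is constructed in Section 4, and the theorem is proved in Section 5. Apart from the standard description of the topology of $\E(K)$, we use only three classical facts, which are stated in Section 3.

We write $\log$ for the natural logarithm and $[a]$ for the integer part of $a$. The letter $C$ denotes positive constants that may change from line to line. Statements of \cite{GU} are numbered as in its arXiv version.

\section{Earlier methods of extension}

By Tidten \cite{T}, a set $K$ has $EP$ if and only if $\E(K)$ has a dominating norm. The necessity in \cite{GU} is derived from this theorem and from Frerick's reformulation \cite{F} of the dominating norm property in terms of the uniform norm. The test functions there are node polynomials restricted to one basic interval. We take powers of such polynomials, which makes Frerick's result unnecessary. From Tidten's theorem we keep only the idea of its easy half, the use of Kolmogorov's inequality.

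Paw{\l}ucki and Ple\'sniak \cite{PP}, \cite{P} extended functions from Markov sets by a telescoping series of Lagrange polynomials multiplied by cut-off functions. Altun and Goncharov \cite{AG} localized this series to treat certain non-Markov Cantor sets. The sufficiency in \cite{GU} follows \cite{AG}. The nodes are added one at a time in a special order, the operator consists of accumulation and transition sums, and the derivatives of each Newton term are estimated by means of two combinatorial lemmas taken from \cite{GU2} (Lemmas A and B in \cite{GU}).

Our operator is also a local version of the Paw{\l}ucki--Ple\'sniak series, and lowering the order of a divided difference by the recurrence formula is an idea from \cite{AG} and \cite{GU}. But we need no ordering of the nodes, no Newton expansion, no transition sums and no analogs of Lemmas A and B.

Among later works, Goncharov and Paksoy \cite{GP} study the global Paw{\l}ucki--Ple\'sniak operator on symmetric Cantor sets and encode distances by a sequence like our $(\rho_i)$. Frerick, Jord\'a and Wengenroth \cite{FJW} combine local interpolation, cut-off functions and Markov-type inequalities to obtain separate sufficient and necessary conditions for subsets of the line.

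\section{Notation and auxiliary facts}

Let $K\subset\R$ be a perfect compact set. Smooth functions that agree on a perfect set have the same derivatives there, so a jet $f\in\E(K)$ can be identified with a function on $K$. Put
$$|F|_q=\sup\{|F^{(j)}(x)|:\ x\in\R,\ j\le q\},\qquad \|f\|_q=\inf |F|_q,$$
where the infimum is over all $F\in C^\infty(\R)$ with $F|_K=f$. By Whitney's extension theorem and the open mapping theorem, the norms $\|\cdot\|_q$ define the topology of $\E(K)$. An extension operator can be multiplied by a fixed cut-off function. Hence $EP$ means that there is a linear map $W:\E(K)\to C^\infty(\R)$ with $(Wf)|_K=f$ and
\begin{equation}\label{cont}
\forall p\ \ \exists q,\,C:\quad |Wf|_p\le C\,\|f\|_q\quad\text{for all } f\in\E(K).
\end{equation}

The following facts can be found in \cite{DL}.

{\it Markov's inequality.} If $Q$ is a polynomial of degree at most $N$, then $\sup|Q'|\le N^2t^{-1}\sup|Q|$ on each bounded interval of length at least $2t$.

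{\it Kolmogorov's inequality.} For integers $0<a<p$ and $|F|_p<\infty$ we have $\sup|F^{(a)}|\le C\,|F|_0^{1-a/p}\,|F|_p^{a/p}$, where $C$ depends only on $p$.

{\it Divided differences.} If $X$ consists of $q+1\ge2$ points, then the divided difference $[X]F$ satisfies $|[X]F|\le|F|_q$ and
\begin{equation}\label{rec}
[X]F=\frac{[X\setminus\{\min X\}]F-[X\setminus\{\max X\}]F}{\diam X}.
\end{equation}
If $L_ZF$ is the Lagrange polynomial of $F$ for a finite set $Z$ and $x\notin Z$, then
\begin{equation}\label{rem}
F(x)-L_ZF(x)=[Z\cup\{x\}]F\cdot\prod_{z\in Z}(x-z).
\end{equation}

For a compact set $E\subset\R$ and $0<t\le1$, let $U(E,t)=\{x:\dist(x,E)<t\}$.

\begin{lemma}\label{cut}
There is a smooth function $u=u_{E,t}$, supported in $U=U(E,t)$ and equal to $1$ on $E$, with the following property. If $Q$ is a polynomial of degree at most $N$, $N\ge1$, on each component of $U$, then
$$|uQ|_p\le C_p\,(N^2/t)^p\,\sup_U|Q|,$$
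where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Convolve the indicator of $U(E,t/2)$ with a standard mollifier supported in $[-t/4,t/4]$. The result $u$ satisfies $|u^{(j)}|\le c_jt^{-j}$ with $c_j$ depending only on $j$. The components of $U$ have length at least $2t$, so $|Q^{(j)}|\le(N^2/t)^j\sup_U|Q|$ on $U$, by Markov's inequality. Now apply Leibniz's rule.
\end{proof}

We turn to the sets $K(\gamma)$. From now on, $\gamma=(\gamma_k)_{k=1}^\infty$ satisfies
\begin{equation}\label{gam}
0<\gamma_k<1/4,\qquad \sum_{k=1}^\infty\gamma_k<\infty.
\end{equation}
(In \cite{GU} it is also assumed that $\gamma_k\le1/32$.) The numbers $r_s$ and the polynomials $P_{2^s}$ are given by $r_0=1$, $r_s=\gamma_sr_{s-1}^2$, $P_2(x)=x(x-1)$ and $P_{2^{s+1}}=P_{2^s}(P_{2^s}+r_s)$. Then
$$K=K(\gamma)=\bigcap_{s\ge0}E_s,\qquad E_s=\{x\in\R:\ P_{2^{s+1}}(x)\le0\}.$$
Let $\delta_0=1$, $\delta_s=\gamma_1\cdots\gamma_s$ and $A=\prod_{k\ge1}(1-4\gamma_k)^{-1/2}$, so that $1<A<\infty$. Estimates of the following kind are due to Goncharov \cite{G14}. We include a proof for completeness.

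\begin{lemma}\label{geo}
The set $E_s$ is a union of $2^s$ disjoint closed intervals, the basic intervals of level $s$. Each of them has length at most $A\delta_s$ and contains two basic intervals of level $s+1$. Distinct basic intervals of level $s+1$ are at least $\delta_s/A$ apart.
\end{lemma}

\begin{proof}
Let $T_k(x)=x(1-x)/\gamma_k$. By induction, $-P_{2^s}/r_s=T_s\circ\dots\circ T_1$ for $s\ge1$, so $E_s$ is the preimage of $E_0=[0,1]$ under this map. The inverse branches $\varphi_k^\pm(y)=\frac12(1\pm\sqrt{1-4\gamma_ky}\,)$ of $T_k$ map $[0,1]$ onto two subintervals of $[0,1]$ separated by a gap of length $\sqrt{1-4\gamma_k}\ge1/A$. Also, $\gamma_k\le|(\varphi_k^\pm)'|\le\gamma_k(1-4\gamma_k)^{-1/2}$ on $[0,1]$. Thus the basic intervals of level $s$ are the images of $[0,1]$ under the maps $\Phi=\varphi_1^\pm\circ\dots\circ\varphi_s^\pm$, and $\delta_s\le|\Phi'|\le A\delta_s$. This bounds the length of $\Phi([0,1])$ and shows that the gap between its two subintervals is at least $\delta_s/A$. The gaps of earlier levels satisfy the same bound, as $(\delta_s)$ decreases.
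\end{proof}

In particular, $K$ is perfect and meets every basic interval.

Let $B_k=2^{-k-1}\log(1/\delta_k)$. The condition of Goncharov and Ural is
\begin{equation}\label{Y}
\frac{B_{s+n}}{B_s+\dots+B_{s+n}}\to0\quad\text{as } n\to\infty,\ \text{ uniformly in } s\ge1.
\end{equation}
As in \cite{GU}, we pass to its multiplicative form. For $1\le n\le k$, let
$$\pi_{k,n}=\delta_{k-1}\,\delta_{k-2}^2\cdots\delta_{k-n}^{2^{n-1}}.$$

\begin{lemma}\label{equiv}
The condition \eqref{Y} is equivalent to
\begin{equation}\label{G}
\forall M\in\N\ \ \exists n:\quad \pi_{k,n}\le\delta_k^M\quad\text{for all large } k.
\end{equation}
\end{lemma}

\begin{proof}
We have $\log(1/\pi_{k,n})=2^k(B_{k-n}+\dots+B_{k-1})$ and $\log(1/\delta_k)=2^{k+1}B_k$. Hence $\pi_{k,n}\le\delta_k^M$ means that $B_k/(B_{k-n}+\dots+B_k)\le1/(2M+1)$, and \eqref{Y} implies \eqref{G}. Conversely, this fraction does not increase with $n$. So, if the inequality holds for $n=n_0$ and all $k\ge k_0$, then it holds for all $k=s+n$ with $n\ge\max\{n_0,k_0\}$ and $s\ge1$.
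\end{proof}

It remains to introduce the nodes. Fix $1\le n\le k$ and a basic interval $J$ of level $k-n$. It contains $N=2^n$ basic intervals of level $k$. In each of them take the leftmost point of $K$. These $N$ {\it nodes} form a set $Z=Z(J,k)$. Put $\Omega(x)=\prod_{z\in Z}(x-z)$ and
$$\rho_1=\delta_k,\qquad \rho_i=\delta_{k-j}\quad\text{for } 2^{j-1}<i\le2^j,\ \ 1\le j\le n.$$
Then $\rho_1\le\dots\le\rho_N=\delta_{k-n}$ and $\rho_2\cdots\rho_{2^m}=\pi_{k,m}$ for $1\le m\le n$.

\begin{lemma}\label{nodes}
{\rm(a)} Any set of $i\ge2$ nodes has diameter at least $\rho_i/A$.

{\rm(b)} If $\dist(x,K\cap J)\le t$, then $|\Omega(x)|\le\prod_{i=1}^N(t+A\rho_i)$.
\end{lemma}

\begin{proof}
A basic interval of level $k-j$ in $J$ contains exactly $2^j$ nodes.

(a) If $2^{j-1}<i\le2^j$, then $i$ nodes do not fit into one interval of level $k-j+1$. By Lemma \ref{geo}, two of them are at least $\delta_{k-j}/A$ apart.

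(b) Take $y\in K\cap J$ with $|x-y|\le t$. For $0\le j\le n$, the interval of level $k-j$ containing $y$ provides $2^j$ nodes within $A\delta_{k-j}$ of $y$. Hence the $i$-th nearest node to $y$ is within $A\rho_i$ of $y$, and within $t+A\rho_i$ of $x$.
\end{proof}

\section{An extension operator for $\E(K(\gamma))$}

Let $k,n,J,N$ and $Z$ be as above. The point of the next lemma is that the order of the norm on the right does not have to grow with the number of nodes.

\begin{lemma}\label{err}
Let $1\le m\le n$, $q=2^m$ and $F\in C^\infty(\R)$. If $\dist(x,K\cap J)\le\delta_{k-1}$, then
$$|F(x)-L_ZF(x)|\le(2A)^{2N}\,\pi_{k,m}\,|F|_q.$$
\end{lemma}

\begin{proof}
We may assume that $x\notin Z$. Let $D_i$ be the maximum of $|[X]F|$ over the subsets $X\subset Z\cup\{x\}$ with $i+1$ points. Then $D_q\le|F|_q$. Each such $X$ contains at least $i$ nodes. By \eqref{rec} and Lemma \ref{nodes}(a), $D_i\le2A\,D_{i-1}/\rho_i$ for $q<i\le N$. Therefore
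$$D_N\le\frac{(2A)^N\,|F|_q}{\rho_{q+1}\cdots\rho_N}.$$
Lemma \ref{nodes}(b) with $t=\delta_{k-1}=\rho_2$ gives $|\Omega(x)|\le(2A)^N\rho_2\cdots\rho_N$. By \eqref{rem}, the error is at most $D_N|\Omega(x)|$, and $\rho_2\cdots\rho_q=\pi_{k,m}$.
\end{proof}

For $k\ge2$, let
$$n_k=[\log_2k],\qquad t_k=\frac{\delta_{k-1}}{2A},\qquad U_k=U(K,t_k),\qquad u_k=u_{K,t_k}.$$
The sets $U_k$ decrease. By Lemma \ref{geo}, $U_k$ is the disjoint union of the open sets $U(K\cap J,t_k)$, where $J$ runs over the basic intervals of level $k-n_k$. Given $f\in\E(K)$, define a function $S_kf$ on $U_k$ by
$$S_kf=L_{Z(J,k)}f\quad\text{on }\ U(K\cap J,t_k).$$
On each component of $U_k$ it is a polynomial of degree less than $2^{n_k}\le k$. By Lemma \ref{err}, for every extension $F$ of $f$ and $1\le m\le n_k$,
\begin{equation}\label{appr}
|F-S_kf|\le(2A)^{2k}\,\pi_{k,m}\,|F|_{2^m}\quad\text{on } U_k.
\end{equation}
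We put $S_1f=0$ and consider the series
\begin{equation}\label{op}
Wf=\sum_{k=2}^\infty u_k\,(S_kf-S_{k-1}f).
\end{equation}
Its terms are smooth on $\R$ and linear in $f$. On $K$, its partial sums equal $S_kf$.

\section{Extension property of the sets $K(\gamma)$}

One more lemma provides the test functions.

\begin{lemma}\label{test}
Let $a,n\in\N$ and $N=2^n$. For each $k>n$ there is $f_k\in\E(K)$ such that
$$\|f_k\|_{a-1}\le C\,\delta_k\,\pi_{k,n}^a,\qquad \|f_k\|_N\le C,\qquad \sup_K|f_k^{(a)}|\ge C^{-1}\pi_{k,n}^a,$$
where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
Take any basic interval $J$ of level $k-n$, with $Z$ and $\Omega$ as in Section 3. Let $f_k=\Omega^a$ on $K\cap J$ and $f_k=0$ on $K\setminus J$. If $0<t\le\delta_{k-n}/A$, then $u_{K\cap J,t}\,\Omega^a$ extends $f_k$, by Lemma \ref{geo}. Lemmas \ref{cut} and \ref{nodes}(b) give
$$\|f_k\|_p\le C\,t^{-p}\prod_{i=1}^N(t+A\rho_i)^a$$
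with $C$ independent of $k$ and $t$. For $p=a-1$ and $t=\delta_k/A$ the right side is at most $C\delta_k^{1-a}(\delta_k\pi_{k,n})^a$. For $p=N$ and $t=\delta_{k-n}/A$ it is at most $C\delta_{k-n}^{aN-N}\le C$.

Finally, let $z_1<\dots<z_N$ be the nodes. By Lemma \ref{nodes}(a), $z_i-z_1\ge\rho_i/A$ for $i\ge2$. Hence $|f_k^{(a)}(z_1)|=a!\,|\Omega'(z_1)|^a\ge(A^{-N}\pi_{k,n})^a$.
\end{proof}

\begin{theorem}[Goncharov and Ural]\label{main}
Let $\gamma$ satisfy \eqref{gam}. The set $K(\gamma)$ has the extension property if and only if \eqref{Y} holds. In this case \eqref{op} is a continuous linear extension operator.
\end{theorem}

\begin{proof}
By Lemma \ref{equiv}, we may replace \eqref{Y} with \eqref{G}.

Suppose that $W$ is any extension operator satisfying \eqref{cont}. Choose $a\in\N$ with $|Wf|_0\le C\|f\|_{a-1}$ for all $f$. Given $M\in\N$, put $p=a+a^2(M+1)$ and choose $n\in\N$ with $|Wf|_p\le C\|f\|_{2^n}$ for all $f$. For the functions $f_k$ of Lemma \ref{test}, Kolmogorov's inequality yields
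$$\pi_{k,n}^a\le C\,|Wf_k|_0^{1-a/p}\,|Wf_k|_p^{a/p}\le C\,(\delta_k\,\pi_{k,n}^a)^{1-a/p},$$
with constants independent of $k$. Raising to the power $p$, we get $\pi_{k,n}^{a^2}\le C\delta_k^{p-a}$, that is, $\pi_{k,n}\le C\delta_k^{M+1}$. Since $\delta_k\to0$, this gives \eqref{G}.

Conversely, suppose that \eqref{G} holds, and fix $p$. Choose $m$ with $\pi_{k,m}\le\delta_k^{p+2}$ for large $k$, and let $q=2^m$. For large $k$ we also have $n_k\ge m$ and, because $\gamma_k\to0$, $(2A)^{2k}\delta_k\le1$. By \eqref{appr}, there is $k_0\ge2$ such that for all $f\in\E(K)$ and all extensions $F$ of $f$,
\begin{equation}\label{fin}
|F-S_kf|\le\delta_k^{p+1}\,|F|_q\quad\text{on } U_k,\quad k\ge k_0.
\end{equation}
Let $k>k_0$. Using \eqref{fin} for $k$ and $k-1$ and taking the infimum over $F$, we obtain $|S_kf-S_{k-1}f|\le2\delta_{k-1}^{p+1}\|f\|_q$ on $U_k$. By Lemma \ref{cut},
$$|u_k\,(S_kf-S_{k-1}f)|_p\le C\,(k^2/\delta_{k-1})^p\,\delta_{k-1}^{p+1}\,\|f\|_q=C\,k^{2p}\,\delta_{k-1}\,\|f\|_q,$$
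with $C$ independent of $k$ and $f$. These bounds are summable in $k$. Each term of \eqref{op} with $k\le k_0$ is a combination of finitely many fixed smooth functions of compact support, with values of $f$ as coefficients. So its norm $|\cdot|_p$ is at most $C\|f\|_0$.

Thus, for every $p$, the series \eqref{op} converges in the norm $|\cdot|_p$, and \eqref{cont} holds. By \eqref{fin}, $Wf=\lim_kS_kf=f$ on $K$. Since $K$ is perfect, $Wf$ has the prescribed jet.
\end{proof}

{\bf Remark.} We used only the conclusion of Lemma \ref{geo} and the fact that $1=\delta_0>\delta_1>\cdots$ with $\delta_k/\delta_{k-1}\to0$. So the theorem holds for every Cantor-type set with these two properties. For example, take a symmetric Cantor set whose intervals of level $k\ge1$ have length $\delta_k=\delta_1^{\alpha^{k-1}}$, where $\alpha>1$. Here $B_k$ is proportional to $(\alpha/2)^k$, and we recover the known fact (see \cite{G97} and \cite[Section 3]{GP}) that such a set has $EP$ exactly when $\alpha\le2$.

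\end{document}
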